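\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SRT}{\mathsf{SRT}^2_2}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\RWKL}{\mathsf{RWKL}}
\newcommand{\Sub}{\Delta^0_{n+1}\text{-}\mathsf{Subset}}

\title{Jumps of infinite subsets of a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the jump of an infinite subset of a part of a $\Delta^0_2$ partition of $\omega$ is exactly as hard as the Ramsey-type weak K\"onig's lemma relative to $\emptyset'$, and likewise for $n$-th jumps and $\Delta^0_{n+1}$ partitions. We deduce that there is a $\Delta^0_2$ set such that every infinite $\Delta^0_2$ subset of it or of its complement is high, which answers a question of Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman. We also characterize the jump ideals of the countable $\omega$-models of stable Ramsey's theorem for pairs.
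\end{abstract}

\maketitle

\section{Introduction}

A central question of computable Ramsey theory is how weak an infinite subset of one part of a finite partition of $\omega$ can be. Call such a subset a \emph{solution} of the partition. Liu showed that there is always a solution that is not of PA degree \cite{Liu12}, and later that there is one computing no Schnorr random real \cite{Liu19}. Every high set computes a Schnorr random real \cite{NST}, so the second theorem is in part about the jump of the solution, as is the earlier result \cite{MP19} that some solution is not high.

The jump has been studied most closely for $\Delta^0_2$ partitions, which correspond to the computable instances of stable Ramsey's theorem for pairs ($\SRT$). Cholak, Jockusch and Slaman \cite{CJS} proved that every degree that is PA over $\emptyset'$ computes the jump of a solution, so that there is a low$_2$ solution. For the full Ramsey's theorem for pairs ($\RT$) they showed that this bound is exact. For $\Delta^0_2$ partitions it is not: Monin and Patey \cite{MP21} built a solution whose jump is not PA over $\emptyset'$, and thereby separated $\SRT$ from $\RT$ in $\omega$-models. In the other direction, Downey, Hirschfeldt, Lempp and Solomon \cite{DHLS} showed by a priority argument that there need not be a low solution. The bounds of \cite{CJS} and \cite{DHLS} extend to $n$-th jumps and $\Delta^0_{n+1}$ partitions \cite{MPhyp,LPM}. As far as we know, no exact bound was known at any level. Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman \cite{HJKLS} proved that every $\Delta^0_2$ partition has an incomplete $\Delta^0_2$ solution, and asked whether it has a solution that is both $\Delta^0_2$ and low$_2$; see also \cite{Hir}.

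We give the exact bound at every level. Finding the $n$-th jump of a solution of a $\Delta^0_{n+1}$ partition is equivalent to finding a homogeneous set, in the sense of Flood \cite{Flood}, for a $\emptyset^{(n)}$-computable tree. One direction of the equivalence answers the question of \cite{HJKLS} negatively, and strengthens \cite{DHLS} without a priority argument. The other direction lifts basis theorems for arbitrary partitions, such as the two theorems of Liu, to the $n$-th jump. In particular it derives the theorem of \cite{MP21} from that of \cite{Liu12}.

Section~\ref{secmain} states the main theorems and draws these consequences. The proofs are in Section~\ref{secproof}. Section~\ref{secmodels} applies the theorems to $\omega$-models. For background see \cite{Soare,Hir}.

\subsection{Preliminaries}

We identify a partition of $\omega$ into $k$ parts with a function $f\in k^\omega$ and call it a \emph{$k$-partition}. Thus a solution of $f$ is an infinite set on which $f$ is constant. A binary string $\sigma$ also stands for the set $\{x<|\sigma|:\sigma(x)=1\}$, and $\sigma\preceq\tau$ means that $\sigma$ is an initial segment of $\tau$. The class of paths through a tree $T\subseteq k^{<\omega}$ is $[T]$. A tree whose complement is c.e.\ in $Z$ has the same paths as some $Z$-computable tree.

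A set $X$ is \emph{low over $Z$} if $(X\oplus Z)'\le_T Z'$, and an index of this reduction is a \emph{lowness index} of $X$. Given a lowness index of $X$, the oracle $Z'$ decides the $\Sigma^0_1(X\oplus Z)$ statements, and the $\Pi^0_2(X\oplus Z)$ statements become $\Pi^0_1(Z')$. Given in addition a nonempty $\Pi^0_1(X\oplus Z)$ subclass of $k^\omega$, the oracle $Z'$ finds a lowness index of $X\oplus g$ for some $g$ in the class. This is the uniform version of the low basis theorem \cite{JS72}.

We say that $P$ is \emph{PA over $Z$}, and write $P\gg Z$, if $P$ computes a path through every infinite $Z$-computable binary tree. In that case $P\ge_T Z$, and $P$ can uniformly select a true statement from any finite list of $\Pi^0_1(Z)$ statements that contains one (see \cite{CJS}).

\section{Solutions of a partition and homogeneous sets for a tree}
\label{secmain}

\begin{definition}[\cite{Flood}]
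A set $H$ is \emph{homogeneous} for a tree $T\subseteq k^{<\omega}$ if $H$ is a solution of some $Y\in[T]$. In particular $H$ is infinite. The \emph{Ramsey-type weak K\"onig's lemma} ($\RWKL$) states that every infinite binary tree has a homogeneous set.
\end{definition}

The strength of $\RWKL$ is strictly between the existence of diagonally noncomputable (DNR) functions and weak K\"onig's lemma \cite{Flood,BPS}. Our applications use the following known results, which we state in relativized form. The main theorems do not depend on them.

\begin{theorem}[\cite{Liu12,Liu19}]\label{thliu}
Let $D$ be an oracle and let $Y$ be an arbitrary $2$-partition.
\begin{enumerate}
\item If $C\ge_T D$ is not PA over $D$, then $Y$ has a solution $H$ such that $H\oplus C$ is not PA over $D$.
\item $Y$ has a solution $H$ such that $H\oplus D$ computes no real that is Schnorr random relative to $D$.
\end{enumerate}
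\end{theorem}

A function $p$ is \emph{fixed point free over $D$} if $W^D_{p(e)}\ne W^D_e$ for all $e$. An oracle above $D$ computes such a function if and only if it computes a function that is DNR relative to $D$.

\begin{theorem}[Arslanov, see \cite{Soare}]\label{thars}
If $C\ge_T D$ is c.e.\ in $D$ and computes a function that is fixed point free over $D$, then $C\equiv_T D'$.
\end{theorem}

Our main results are the next two theorems. In both, $n\ge1$, $k\ge2$, and $Z$ is an arbitrary oracle.

\begin{theorem}\label{thupper}
For every $k$-partition $f\le_T Z^{(n)}$ there is an infinite $Z^{(n)}$-computable tree $T\subseteq k^{<\omega}$ such that, for every $H$ homogeneous for $T$, the partition $f$ has a solution $G$ with
\[
(G\oplus Z)^{(n)}\le_T H\oplus Z^{(n)}.
\]
\end{theorem}

\begin{theorem}\label{thlower}
For every infinite $Z^{(n)}$-computable tree $T\subseteq k^{<\omega}$ there is a $k$-partition $f\le_T Z^{(n)}$ such that, for every solution $G$ of $f$, the set $(G\oplus Z)^{(n)}$ computes a homogeneous set for $T$.
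\end{theorem}

Together they give the exact bound.

\begin{corollary}
The following are equivalent for every $P\ge_T\emptyset^{(n)}$.
\begin{enumerate}
\item Every $\Delta^0_{n+1}$ $k$-partition has a solution $G$ with $G^{(n)}\le_T P$.
\item Every infinite $\emptyset^{(n)}$-computable tree $T\subseteq k^{<\omega}$ has a $P$-computable homogeneous set.
\end{enumerate}
\end{corollary}

To answer the question of \cite{HJKLS} we apply Theorem~\ref{thlower} to a tree of the kind Flood used to derive DNR functions from $\RWKL$.

\begin{proposition}[\cite{Flood}]\label{proptree}
There is an infinite $\emptyset'$-computable binary tree such that every homogeneous set for it computes a function that is fixed point free over $\emptyset'$.
\end{proposition}

\begin{proof}
If $W_e^{\emptyset'}$ has at least $e+3$ elements, let $E_e$ consist of the first $e+3$ to be enumerated. The $Y\in2^\omega$ that are constant on no $E_e$ form a $\Pi^0_1(\emptyset')$ class $[T]$, of measure at least $1-\sum_e2^{-e-2}>0$. Given $H$ homogeneous for $T$, compute $p(e)$ so that $W^{\emptyset'}_{p(e)}$ consists of the least $e+3$ elements of $H$. If $W^{\emptyset'}_{p(e)}=W^{\emptyset'}_e$, then $E_e\subseteq H$, so some path through $T$ is constant on $E_e$. This is impossible.
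\end{proof}

\begin{corollary}\label{corhigh}
There is a $\Delta^0_2$ $2$-partition $f$ such that
\begin{enumerate}
\item the jump of every solution of $f$ computes a function that is DNR relative to $\emptyset'$;
\item every $\Delta^0_2$ solution of $f$ is high.
\end{enumerate}
In particular, no solution of $f$ is both $\Delta^0_2$ and low$_2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thlower}, with $n=1$ and $Z=\emptyset$, to the tree of Proposition~\ref{proptree}. For every solution $G$ of the resulting partition, $G'$ computes a function that is fixed point free over $\emptyset'$. This is (1). If $G\le_T\emptyset'$, then $G'$ is c.e.\ in $\emptyset'$, and so $G'\equiv_T\emptyset''$ by Theorem~\ref{thars}.
\end{proof}

If $f(x)=\lim_y c(x,y)$ with $c$ computable, then $c$ is a computable stable coloring of pairs all of whose infinite $\Delta^0_2$ homogeneous sets are high. By \cite{HJKLS}, ``high'' cannot be improved to ``complete''. Corollary~\ref{corhigh} also shows that the theorem of \cite{Liu19} has no $\Delta^0_2$ version, since every $\Delta^0_2$ solution of $f$ computes a Schnorr random real.

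In contrast, Theorem~\ref{thupper} carries both parts of Theorem~\ref{thliu} to all finite jumps.

\begin{corollary}\label{corlift}
Let $n\ge1$ and let $f$ be a $\Delta^0_{n+1}$ $2$-partition.
\begin{enumerate}
\item $f$ has a solution $G$ such that $G^{(n)}$ is not PA over $\emptyset^{(n)}$.
\item $f$ has a solution $G$ such that $G^{(n)}$ computes no real that is Schnorr random relative to $\emptyset^{(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $T$ be given by Theorem~\ref{thupper} and fix $Y\in[T]$. Every solution $H$ of $Y$ is homogeneous for $T$. Choose $H$ by Theorem~\ref{thliu}, with $C=D=\emptyset^{(n)}$.
\end{proof}

For $n=1$, item (1) is due to Monin and Patey \cite{MP21}.

The proof of Theorem~\ref{thupper} refines the first jump control of \cite{CJS}. That construction repeatedly splits a reservoir and asks a PA degree to select an infinite part, so each question depends on the earlier answers. A homogeneous set answers only some infinite set of questions, which we do not get to choose. Our new step is to fix all the splittings in advance, and to make the $m$-th one useful to every condition that could have been reached by then. For higher jumps we follow Monin and Patey \cite{MP19,MPhyp} in using partition regular notions of largeness and a tower of PA degrees.

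The proof of Theorem~\ref{thlower} uses the correspondence of Jockusch and Stephan \cite{JS93} between $\Delta^0_2$ trees and computable sequences of sets. We paste such a sequence into one partition along long intervals. The same device appears in the comparison of splitting numbers by Kamburelis and W\k{e}glorz \cite{KW}.

\section{Proof of Theorems \ref{thupper} and \ref{thlower}}
\label{secproof}

The argument has four parts.
\begin{enumerate}
\item We define scales and large sets, and isolate what an oracle needs in order to compute the jump of a set built by Mathias forcing (Lemma~\ref{lemdecide}).
\item We prove Theorem~\ref{thupper} for $n=1$, with a solution that meets a prescribed scale (Lemma~\ref{lemcore}).
\item We show that passing to a suitable new scale gives control of one more jump (Lemma~\ref{lemstep}).
\item We code a tree into a partition (Lemma~\ref{lemcode}). This part is independent of the others.
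\end{enumerate}

Fix an oracle $Z$. Lowness indices are taken over $Z$. Let $\U_e$ be the class of sets that include a finite set whose canonical index is in $W^Z_e$. Thus $(\U_e:e\in\omega)$ lists the upward closed $\Sigma^0_1(Z)$ classes.

\begin{definition}
A \emph{scale} is a sequence $\V=(V_m:m\in\omega)$ such that
\begin{enumerate}
\item $V_m$ is a finite collection of nonempty finite subsets of $(m,\infty)$;
\item every $(m+1)$-partition is constant on some member of $V_m$.
\end{enumerate}
An oracle computes $\V$ if it computes the canonical indices of the $V_m$. A set \emph{meets} $\V$ if it includes a member of $V_m$ for infinitely many $m$. A set $X$ is \emph{large} (for $\V$) if for every finite partition $g$ and every $m$, some member of $\bigcup_{m'\ge m}V_{m'}$ is a subset of $X$ on which $g$ is constant.
\end{definition}

A set that meets a scale is infinite. The \emph{trivial scale} is given by $V_m=\{\{m+1\}\}$. For this scale, both ``meets'' and ``large'' just mean ``infinite'', and no other scale is needed when $n=1$. Until the end of Lemma~\ref{lemstep}, fix a $Z$-computable scale $\V$.

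\begin{lemma}\label{lemlarge}
\leavevmode
\begin{enumerate}
\item The set $\omega$ is large, and every large set meets $\V$.
\item If a large set is included in $X_0\cup\dots\cup X_r$, then some $X_j$ is large.
\item The statement ``$X$ is large'' is uniformly $\Pi^0_2(X\oplus Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definitions.

For (2), suppose that $g_j$ and $m_j$ witness that $X_j$ is not large, for each $j\le r$. Let $m=\max_jm_j$, and let $g$ be a finite partition refining every $g_j$ and the characteristic function of every $X_j$. A nonempty subset of $X_0\cup\dots\cup X_r$ on which $g$ is constant lies inside some $X_j$, and $g_j$ is constant on it. So it is not a member of $\bigcup_{m'\ge m}V_{m'}$.

For (3), fix $l$ and $m$. The $l$-partitions $g$ such that $g$ and $m$ witness that $X$ is not large form a $\Pi^0_1(X\oplus Z)$ class. By compactness, its emptiness is $\Sigma^0_1(X\oplus Z)$.
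\end{proof}

In particular, largeness is preserved by taking supersets and by deleting finitely many elements.

\begin{definition}\label{defdecide}
An oracle $Q\ge_T B\oplus Z$ \emph{decides} the set $B$ if there are a nonempty family $(X_a:a\in I)$ of large sets, where $I\subseteq\omega$ and $X_a$ is $Q$-computable uniformly in $a\in I$, and a $Q$-computable procedure that, given $a\in I$ and $e\in\omega$, halts and does one of the following:
\begin{enumerate}
\item[(i)] it reports, correctly, that $B\cap X_a\in\U_e$;
\item[(ii)] it outputs some $b\in I$ such that $X_b\subseteq X_a$ and $X_b\notin\U_e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemdecide}
If $Q$ decides $B$, then there is a set $G\subseteq B$ that meets $\V$ and satisfies $(G\oplus Z)'\le_T Q$.
\end{lemma}

\begin{proof}
A \emph{condition} is a pair $(\sigma,a)$, where $\sigma$ is a binary string, $\sigma\subseteq B$ and $a\in I$. A condition $(\tau,b)$ \emph{extends} $(\sigma,a)$ if $\tau\succeq\sigma$, $\tau\setminus\sigma\subseteq X_a$ and $X_b\subseteq X_a$. This relation is transitive. Starting from any condition, we build a $Q$-computable sequence of extensions. Stage $s$ has two steps. In each of them, $(\sigma,a)$ denotes the current condition.

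First, apply the procedure to $a$ and an index of the class
\[
\big\{X:(\exists\tau\succeq\sigma)\,[\,\tau\setminus\sigma\subseteq X\wedge\Phi_s^{\tau\oplus Z}(s){\downarrow}\,]\big\}.
\]
In case (i), search for such a $\tau$ with $\tau\setminus\sigma\subseteq B\cap X_a$ and pass to $(\tau,a)$. In case (ii), pass to $(\sigma,b)$.

Second, apply the procedure to $a$ and an index of the class of sets that include a member of $V_m$ for some $m\ge\max\{s,|\sigma|\}$. This class contains every large set, so case (i) occurs. Search for such a member $E\subseteq B\cap X_a$. Since $\min E>|\sigma|$, there is a $\tau\succeq\sigma$ with $\tau\setminus\sigma=E$. Pass to $(\tau,a)$.

Let $G$ be the union of the strings so obtained. Then $G\subseteq B$, and $G$ meets $\V$ because of the second steps. If case (i) occurs in the first step of stage $s$, then $\Phi^{G\oplus Z}_s(s){\downarrow}$. If case (ii) occurs, then $G\setminus\sigma\subseteq X_b$, and so $\Phi^{G\oplus Z}_s(s){\uparrow}$. Hence $(G\oplus Z)'\le_T Q$.
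\end{proof}

The next lemma is the heart of the proof. We imitate $f$ by a sequence of low partitions $g_m$. If a part of $g_m$ has one of the first few positive $\Sigma^0_1$ properties, then the corresponding part of $f$ will have it too.

\begin{lemma}\label{lemcore}
For every $k$-partition $f\le_T Z'$ there is an infinite $Z'$-computable tree $T\subseteq k^{<\omega}$ such that, for every $H$ homogeneous for $T$, the partition $f$ has a solution $G$ that meets $\V$ and satisfies $(G\oplus Z)'\le_T H\oplus Z'$.
\end{lemma}

\begin{proof}
We construct $k$-partitions $g_0,g_1,\dots$ so that $Z'$ computes from $m$ a lowness index of $g_0\oplus\dots\oplus g_m$. For $i<k$ and finite $F\subseteq\omega$, write
\[
X^i_F=\bigcap_{m\in F}g_m^{-1}(i),
\]
where $X^i_\emptyset=\omega$. We will ensure that for all $e\le m$, $i<k$ and $F\subseteq[0,m)$,
\begin{equation}\label{eqimitate}
X^i_F\cap g_m^{-1}(i)\in\U_e\ \Longrightarrow\ X^i_F\cap f^{-1}(i)\in\U_e.
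\end{equation}

Suppose that $g_0,\dots,g_{m-1}$ have been constructed. Initially let $D$ be the finite set of all triples $(e,i,F)$ with $e\le m$, $i<k$ and $F\subseteq[0,m)$. Consider
\[
\mathcal P_D=\big\{g\in k^\omega: X^i_F\cap g^{-1}(i)\notin\U_e\text{ for all }(e,i,F)\in D\big\}.
\]
This class is $\Pi^0_1$ relative to $g_0\oplus\dots\oplus g_{m-1}\oplus Z$, so $Z'$ decides whether it is empty. If it is empty, then in particular $f\notin\mathcal P_D$. So some $(e,i,F)\in D$ satisfies $X^i_F\cap f^{-1}(i)\in\U_e$. As $f\le_T Z'$, the oracle $Z'$ finds such a triple by searching. Remove this triple from $D$ and repeat.

Since $\mathcal P_\emptyset=k^\omega$, we eventually reach a $D$ with $\mathcal P_D\ne\emptyset$. Choose $g_m\in\mathcal P_D$ by the uniform low basis theorem. For a triple that is still in $D$, the hypothesis of \eqref{eqimitate} is false. For a triple that was removed, the conclusion is true. So \eqref{eqimitate} holds.

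Now let
\[
S=\Big\{\rho\in k^{<\omega}:\bigcap_{m<|\rho|}g_m^{-1}(\rho(m))\text{ is large}\Big\}.
\]
By Lemma~\ref{lemlarge}(1) and (2), $S$ is an infinite tree. By Lemma~\ref{lemlarge}(3) and the lowness indices, its complement is c.e.\ in $Z'$. Let $T$ be a $Z'$-computable tree with $[T]=[S]$.

Let $H$ be homogeneous for $T$, so that some $Y\in[S]$ has a constant value $i$ on $H$. By Lemma~\ref{lemdecide}, it suffices to show that $H\oplus Z'$ decides $f^{-1}(i)$. We use the family of sets $X^i_F$, indexed by the finite $F\subseteq H$. Each of them includes $\bigcap_{m<l}g_m^{-1}(Y(m))$ for some $l$, and so is large.

Given $F$ and $e$, pick an $m\in H$ greater than $e$ and than every element of $F$. Ask $Z'$ whether the low set
\[
X^i_{F\cup\{m\}}=X^i_F\cap g_m^{-1}(i)
\]
belongs to $\U_e$. If it does, then $X^i_F\cap f^{-1}(i)\in\U_e$ by \eqref{eqimitate}, and we report this. If it does not, we output $F\cup\{m\}$. This procedure is as required by Definition~\ref{defdecide}.
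\end{proof}

To reach higher jumps we use the following lemma. It does not mention the partition, so it can be applied at levels where the partition is not yet computable.

\begin{lemma}\label{lemstep}
For every $P\gg Z'$ there is a $P$-computable scale $\V^*$ such that every set $B$ that meets $\V^*$ has a subset $G$ that meets $\V$ and satisfies $(G\oplus Z)'\le_T B\oplus P$.
\end{lemma}

\begin{proof}
Largeness still refers to $\V$. Computably in $P$, we construct lowness indices of large sets $X_0\supseteq X_1\supseteq\cdots$, together with $\V^*=(V^*_m:m\in\omega)$, so that
\begin{equation}\label{eqblock}
\text{every $E\in V^*_m$ is a subset of $X_m$ and lies in each $\U_e$ with $e\le m$ and $X_m\in\U_e$.}
\end{equation}

At step $m$, start with the large set $X=X_{m-1}\setminus[0,m]$, where $X_{-1}=\omega$. Use $Z'$ to compute $D=\{e\le m:X\in\U_e\}$. Let $\mathcal W$ be the class of nonempty sets that belong to $\U_e$ for all $e\in D$. It is an upward closed $\Sigma^0_1(Z)$ class. Ask $Z'$ whether the $\Pi^0_1(X\oplus Z)$ class
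\[
\mathcal P=\big\{g\in(m+1)^\omega:X\cap g^{-1}(j)\notin\mathcal W\text{ for all }j\le m\big\}
\]
is empty.

If $\mathcal P\ne\emptyset$, find a lowness index of $X\oplus g$ for some $g\in\mathcal P$. By Lemma~\ref{lemlarge}, the statements ``$X\cap g^{-1}(j)$ is large'' are $\Pi^0_1(Z')$ and one of them is true. Let $P$ select such a $j$. Replace $X$ by $X\cap g^{-1}(j)$, recompute $D$, $\mathcal W$ and $\mathcal P$, and ask again. The new $X$ is a nonempty subset of the old $X$ that is not in the old $\mathcal W$, so the new $D$ is a proper subset of the old $D$. Hence $\mathcal P=\emptyset$ after at most $m+1$ replacements.

Once $\mathcal P=\emptyset$, let $X_m=X$. By compactness there is a $u$ such that every $(m+1)$-partition is constant on some member of
\[
V^*_m=\big\{E\subseteq X_m\cap[0,u]:E\in\mathcal W\big\}.
\]
The oracle $Z'$ decides which finite sets are in $\mathcal W$, so it finds such a $u$ and computes $V^*_m$. Then $\V^*$ is a scale and \eqref{eqblock} holds.

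Let $B$ meet $\V^*$. We show that $B\oplus P$ decides $B$, using the family $(X_m:m\in\omega)$. Given $a$ and $e$, search for $m\ge\max\{a,e\}$ and $E\in V^*_m$ with $E\subseteq B$. Ask $Z'$ whether $X_m\in\U_e$. If so, then $E\in\U_e$ and $E\subseteq B\cap X_a$ by \eqref{eqblock}, so we may report that $B\cap X_a\in\U_e$. If not, output $m$. Now apply Lemma~\ref{lemdecide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
Let $Z_0=Z$ and let $\V^0$ be the trivial scale. For $j<n-1$, suppose that we have $Z_j$ and a $Z_j$-computable scale $\V^j$. By the low basis theorem relative to $Z_j'$, choose $Z_{j+1}\gg Z_j'$ with $Z_{j+1}'\equiv_T Z_j''$. Let $\V^{j+1}$ be the $Z_{j+1}$-computable scale given by Lemma~\ref{lemstep} for the oracle $Z_j$ and the scale $\V^j$. By induction, $Z_j'\equiv_T Z^{(j+1)}$. In particular $f\le_T Z_{n-1}'$.

Let $T$ be given by Lemma~\ref{lemcore} for the oracle $Z_{n-1}$, the scale $\V^{n-1}$ and the partition $f$. It is $Z^{(n)}$-computable. If $H$ is homogeneous for $T$, then $f$ has a solution $G_{n-1}$ that meets $\V^{n-1}$ and satisfies
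\[
(G_{n-1}\oplus Z_{n-1})'\le_T H\oplus Z^{(n)}.
\]
For $j=n-2,\dots,0$, the choice of $\V^{j+1}$ gives a set $G_j\subseteq G_{j+1}$ that meets $\V^j$ and satisfies $(G_j\oplus Z_j)'\le_T G_{j+1}\oplus Z_{j+1}$. Then $G_0$ is an infinite subset of $G_{n-1}$, so it is a solution of $f$, and
\[
(G_0\oplus Z)^{(n)}\le_T(G_{n-1}\oplus Z_{n-1})'\le_T H\oplus Z^{(n)}.\qedhere
\]
\end{proof}

We turn to the converse.

\begin{lemma}\label{lemcode}
For every infinite $Z'$-computable tree $T\subseteq k^{<\omega}$ there is a $k$-partition $f\le_T Z'$ such that, for every solution $G$ of $f$, the set $(G\oplus Z)'$ computes a homogeneous set for $T$.
\end{lemma}

\begin{proof}
By the limit lemma, $T$ is the pointwise limit of a uniformly $Z$-computable sequence $(T_x:x\in\omega)$, and we may assume that each $T_x$ is a nonempty tree. Computably in $Z$, choose $\rho_x\in k^{x+1}$ so that its longest initial segment in $T_x$ is as long as possible. For every $m$ and all sufficiently large $x$, the trees $T_x$ and $T$ agree on strings of length at most $m$. Since $T$ has a string of length $m$, it follows that
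\begin{equation}\label{eqlimit}
\text{for every $m$, we have $\rho_x\uhr m\in T$ for all sufficiently large $x$.}
\end{equation}

Let $(K_x:x\in\omega)$ be a $Z$-computable enumeration of $Z'$ by increasing finite sets. Let $\kappa(x)$ be the largest $m\le x$ such that $K_x$ and $Z'$ agree below $m$. The function $\kappa$ is $Z'$-computable, nondecreasing and unbounded. Define
\[
f(x)=\rho_x(\kappa(x)).
\]
Let $G$ be a solution of $f$. Call $m$ \emph{settled} if $\rho_x(m)$ has the same value for all sufficiently large $x\in G$.

\textbf{Case 1.} Infinitely many $m$ are settled.

Then for some $i<k$ the set
\[
M_i=\{m:\rho_x(m)=i\text{ for all sufficiently large }x\in G\}
\]
is infinite. It is $\Sigma^0_2(G\oplus Z)$, so it has an infinite subset $H\le_T(G\oplus Z)'$. By compactness there is a $Y\in k^\omega$ each of whose initial segments is extended by $\rho_x$ for infinitely many $x\in G$. By \eqref{eqlimit}, $Y\in[T]$. Also $Y(m)=i$ for all $m\in M_i$. So $H$ is homogeneous for $T$.

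\textbf{Case 2.} There is an $m_0$ such that no $m\ge m_0$ is settled.

Then $G\oplus Z$ computes from each $t$ a number $u(t)>t$ with the following property: for every $m\in[m_0,t]$ there are $x,y\in G\cap(t,u(t)]$ with $\rho_x(m)\ne\rho_y(m)$. We claim that
\[
\kappa(t)\ge m_0\ \Longrightarrow\ \kappa(u(t))>\kappa(t).
\]
Otherwise $\kappa$ has a constant value $m\in[m_0,t]$ on $[t,u(t)]$. For the corresponding $x,y\in G$ we get $f(x)=\rho_x(m)\ne\rho_y(m)=f(y)$, although $f$ is constant on $G$. This proves the claim.

Fix $t_0$ with $\kappa(t_0)\ge m_0$ and let $t_{j+1}=u(t_j)$. By the claim $\kappa(t_j)\ge j$, so $K_{t_j}$ agrees with $Z'$ below $j$. Hence $G\oplus Z\ge_T Z'$, and $(G\oplus Z)'\ge_T Z''$. The oracle $Z''$ computes a path $Y$ through $T$, and any infinite part of $Y$ is homogeneous for $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
Apply Lemma~\ref{lemcode} with $Z^{(n-1)}$ in place of $Z$, and note that $(G\oplus Z^{(n-1)})'\le_T(G\oplus Z)^{(n)}$.
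\end{proof}

\begin{remark}
When $Z=\emptyset$, the value $\kappa(x)$ has a computable nonincreasing approximation that starts at $x$. So the partition in Corollary~\ref{corhigh} is even $\omega$-c.e.
\end{remark}

The proof of Lemma~\ref{lemcore} uses $Z'$ to search for finite subsets of every part of $f$. If $f$ is the characteristic function of a $\Sigma^0_2(Z)$ set, this search is available for only one of the two parts. Le Hou\'erou, Patey and Mimouni \cite{LPM} showed that for $\Sigma^0_{n+1}$ sets, every degree that is PA over $\emptyset^{(n)}$ still computes the $n$-th jump of a solution. We leave open whether less is enough.

\begin{question}
Does Theorem~\ref{thupper} hold when $f$ is the characteristic function of a $\Sigma^0_{n+1}(Z)$ set?
\end{question}

\section{Jump ideals of $\omega$-models}
\label{secmodels}

Let $\mathcal I$ be a Turing ideal. It is a model of $\RWKL$ if every infinite binary tree in $\mathcal I$ has a homogeneous set in $\mathcal I$. It is a model of $\Sub$ if, for every $X\in\mathcal I$, every $2$-partition $f\le_T X^{(n)}$ has a solution in $\mathcal I$. For $n=1$ these are exactly the $\omega$-models of $\SRT$ \cite{CJS}. The \emph{$n$-th jump ideal} of $\mathcal I$ is the Turing ideal
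\[
\mathcal I^{(n)}=\{Y:Y\le_T X^{(n)}\text{ for some }X\in\mathcal I\}.
\]

\begin{theorem}\label{thideal}
Let $n\ge1$ and let $\mathcal J$ be a countable Turing ideal. The following are equivalent.
\begin{enumerate}
\item $\mathcal J=\mathcal I^{(n)}$ for some model $\mathcal I$ of $\Sub$.
\item $\mathcal J$ is a model of $\RWKL$ that contains $\emptyset^{(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Clearly $\emptyset^{(n)}\in\mathcal J$. Let $T\le_T X^{(n)}$ be an infinite binary tree, where $X\in\mathcal I$. Let $f\le_T X^{(n)}$ be given by Theorem~\ref{thlower}, and let $G\in\mathcal I$ be a solution of $f$. Then $(G\oplus X)^{(n)}$ belongs to $\mathcal J$ and computes a homogeneous set for $T$.

Assume (2). We build a sequence $\emptyset=X_0\le_T X_1\le_T\cdots$ with $X_s^{(n)}\in\mathcal J$ for all $s$, using two kinds of steps.

In the first kind we are given a $2$-partition $f\le_T X_s^{(n)}$. The tree given by Theorem~\ref{thupper} for $Z=X_s$ belongs to $\mathcal J$, so it has a homogeneous set $H\in\mathcal J$. Hence $f$ has a solution $G$ with $(G\oplus X_s)^{(n)}\le_T H\oplus X_s^{(n)}\in\mathcal J$. Let $X_{s+1}=G\oplus X_s$.

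In the second kind we are given $Y\in\mathcal J$. By $n$ applications of the relativized Friedberg jump inversion theorem (see \cite{Soare}), choose $X_{s+1}\ge_T X_s$ with $X_{s+1}^{(n)}\equiv_T Y\oplus X_s^{(n)}$.

Arrange the steps so that every $Y\in\mathcal J$, and every $2$-partition computable in some $X_s^{(n)}$, is eventually treated. Then $\mathcal I=\{X:X\le_T X_s\text{ for some }s\}$ is a model of $\Sub$ and $\mathcal I^{(n)}=\mathcal J$.
\end{proof}

\begin{corollary}
For every $n\ge1$ there is a model of $\Sub$ in which no set has its $n$-th jump PA over $\emptyset^{(n)}$.
\end{corollary}

\begin{proof}
Let $D=\emptyset^{(n)}$. If $C\ge_T D$ is not PA over $D$ and $T$ is an infinite binary tree, then Theorem~\ref{thliu}(1), applied to a path through $T$, gives a homogeneous set $H$ such that $H\oplus C$ is not PA over $D$. Iterating this from $C=D$, we obtain a countable model of $\RWKL$ that contains $D$ and no set that is PA over $D$. Apply Theorem~\ref{thideal}.
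\end{proof}

Every $\omega$-model of $\RT$ contains a set whose jump is PA over $\emptyset'$ \cite{CJS}, so the case $n=1$ is the separation of $\SRT$ from $\RT$ in \cite{MP21}. Theorem~\ref{thideal} identifies that separation, at the level of jumps, with the separation of $\RWKL$ from weak K\"onig's lemma.

\begin{thebibliography}{99}

\bibitem{BPS} L. Bienvenu, L. Patey and P. Shafer, \emph{On the logical strengths of partial solutions to mathematical problems}, Trans. London Math. Soc. \textbf{4} (2017), 30--71.

\bibitem{CJS} P. Cholak, C. Jockusch and T. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{66} (2001), 1--55.

\bibitem{DHLS} R. Downey, D. Hirschfeldt, S. Lempp and R. Solomon, \emph{A $\Delta^0_2$ set with no infinite low subset in either it or its complement}, J. Symbolic Logic \textbf{66} (2001), 1371--1381.

\bibitem{Flood} S. Flood, \emph{Reverse mathematics and a Ramsey-type K\"onig's lemma}, J. Symbolic Logic \textbf{77} (2012), 1272--1280.

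\bibitem{Hir} D. Hirschfeldt, \emph{Slicing the Truth}, World Scientific, 2015.

\bibitem{HJKLS} D. Hirschfeldt, C. Jockusch, B. Kjos-Hanssen, S. Lempp and T. Slaman, \emph{The strength of some combinatorial principles related to Ramsey's theorem for pairs}, Computational Prospects of Infinity, Part II, World Scientific, 2008, 143--161.

\bibitem{JS72} C. Jockusch and R. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{JS93} C. Jockusch and F. Stephan, \emph{A cohesive set which is not high}, Math. Logic Quart. \textbf{39} (1993), 515--530.

\bibitem{KW} A. Kamburelis and B. W\k{e}glorz, \emph{Splittings}, Arch. Math. Logic \textbf{35} (1996), 263--277.

\bibitem{LPM} Q. Le Hou\'erou, L. Levy Patey and A. Mimouni, \emph{The reverse mathematics of the pigeonhole hierarchy}, arXiv:2407.01236.

\bibitem{Liu12} J. Liu, \emph{$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$}, J. Symbolic Logic \textbf{77} (2012), 609--620.

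\bibitem{Liu19} L. Liu, \emph{Avoid Schnorr randomness}, arXiv preprint, December 2019.

\bibitem{MP19} B. Monin and L. Patey, \emph{Pigeons do not jump high}, Adv. Math. \textbf{352} (2019), 1066--1095.

\bibitem{MP21} B. Monin and L. Patey, \emph{$\mathsf{SRT}^2_2$ does not imply $\mathsf{RT}^2_2$ in $\omega$-models}, Adv. Math. \textbf{389} (2021), 107903.

\bibitem{MPhyp} B. Monin and L. Patey, \emph{The weakness of the pigeonhole principle under hyperarithmetical reductions}, J. Math. Log. \textbf{21} (2021), 2150013.

\bibitem{NST} A. Nies, F. Stephan and S. Terwijn, \emph{Randomness, relativization and Turing degrees}, J. Symbolic Logic \textbf{70} (2005), 515--535.

\bibitem{Soare} R. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
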